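\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{nosep}
\allowdisplaybreaks

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Cov}{\mathsf{C}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{claim}{Claim}

\begin{document}

\title{Uniform delocalization for solid-on-solid models up to the roughening transition}
\author{Claude}
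\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider integer-valued $p$-SOS interfaces over the square lattice with arbitrary boundary data. For $1\le p\le2$ we prove that in the whole rough phase, including the roughening point, the covariance is bounded below by a multiple of the Green's function, uniformly over simply connected domains and boundary data. The range of temperatures and the order of the constant are optimal. Ott and Schweiger had obtained such a bound at sufficiently high temperature. Our main tool is a correlation inequality, valid for $0<p\le2$ at every temperature and in every dimension, which says that flat boundary data minimize the fluctuations.
\end{abstract}

\section{Introduction and results}

\subsection{Roughening transitions and boundary data}

An integer-valued height function over $\Z^2$ is the simplest description of a crystal surface, or of an interface between two phases in three dimensions. With zero boundary values such a surface typically has two regimes. At low temperature it stays close to a lattice plane, while at high temperature its variance grows like the logarithm of the size of the system, as for the Gaussian free field (GFF). The two regimes are separated by the roughening transition.

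Other boundary values, such as tilted ones, force steps into the surface. These steps can move, so one expects that they can only add to the fluctuations. In particular, if the flat surface is rough, then the surface should be rough for all boundary data. This is not easy to see with the standard tools. The non-perturbative theory of the roughening transition uses the symmetry $\phi\mapsto-\phi$, which general boundary data break, and the quantitative methods that tolerate such data are expansions around infinite temperature. The purpose of this paper is to confirm the above picture for the solid-on-solid (SOS) model and its relatives.

\subsection{\texorpdfstring{$p$-SOS models}{p-SOS models}}

Let $p,\beta>0$, let $\Lambda\subset\Z^d$ be finite, and let $\xi,\zeta\in\R^{\Z^d}$. The $p$-SOS model with boundary values $\xi$ and fiber shifts $\zeta$ is the probability measure
\[
\mu_{\Lambda;\beta}^{\xi,\zeta}(\phi)\propto\exp\Big(-\beta\sum_{i\sim j,\ \{i,j\}\cap\Lambda\ne\varnothing}|\phi_i-\phi_j|^p\Big)
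\]
on functions with $\phi_i\in\zeta_i+\Z$ for $i\in\Lambda$ and $\phi_i=\xi_i$ for $i\notin\Lambda$. The case $p=1$ is the SOS model and $p=2$ is the integer-valued GFF. We call the model with $\xi=\zeta=0$ \emph{flat} and denote it by $\mu^0_{\Lambda;\beta}$. We write $\mu(X)$ for expectations and $\mu(X;Y)$ for covariances.

Let us first review the flat model in $d=2$. With $\Lambda_N=\{-N,\dots,N\}^2$, the roughening point is
\[
\beta_c(p)=\sup\Big\{\beta>0:\ \sup_N\mu^0_{\Lambda_N;\beta}(\phi_0^2)=\infty\Big\}.
\]
Localization for large $\beta$ is classical \cite{BW82}. Delocalization for small $\beta$ goes back to Fröhlich and Spencer \cite{FS81}. Different proofs were found in \cite{AHPS21,vEL23}, starting from \cite{L22}, and Dario, van Engelenburg and Garban \cite{DvEG26} recently treated all mixtures of Gaussian interactions at high temperature. For a class of convex potentials that contains $1\le p\le2$, Lammers \cite{L23} proved that a delocalized flat interface has at least logarithmic variance, and that the transition point belongs to the delocalized phase. For $p=2$ there are also Gaussian scaling limits, proved at high temperature in \cite{BPR24} and announced for the whole rough phase in \cite{OAI26}.

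Less is known for other boundary data. Lammers and Ott \cite{LO24} proved qualitative delocalization of the SOS model at any slope at high temperature, and Garban and Sepúlveda \cite{GS24} treated arbitrary fiber shifts for $p=2$, again at high temperature. Tilted interfaces at low temperature are rough for a different reason, which depends on the tilt; see \cite{LL26} and the references there. The result closest to ours is due to Ott and Schweiger \cite[Theorem 1.1]{OS25}. It states that there is $\beta_0>0$ such that for $0<p\le2$, $\beta<\beta_0$, all finite\footnote{The underlying technical statement \cite[Theorem 2.3]{OS25} is formulated for simply connected domains. Except in the last sentence of Theorem~\ref{thm:smallp}, we use \eqref{eq:OS} only for the flat model in squares.} $\Lambda\subset\Z^2$ and all $\xi,\zeta,f$,
\begin{equation}\label{eq:OS}
\mu_{\Lambda;\beta}^{\xi,\zeta}(f\cdot\phi\,;f\cdot\phi)\ge\frac1{\beta_{\rm eff}}\,f\cdot\Delta_\Lambda^{-1}f .
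\end{equation}
Here $\Delta_\Lambda$ is the Dirichlet Laplacian, and $\beta_{\rm eff}\le\beta^c$ with an unspecified exponent $c>0$. They also bound exponential moments from below when $p\ge1$ and $\Lambda,\xi,\zeta,f$ have a reflection symmetry, with a smallness condition on $f$ if $p=1$.

\subsection{Main results}

Our main result determines, for $1\le p\le2$, the exact range of temperatures in which \eqref{eq:OS} holds on simply connected domains, and the order of $\beta_{\rm eff}$. It also removes all symmetry and smallness assumptions from the bound on exponential moments. We call a finite set $\Lambda\subset\Z^2$ simply connected if its complement is connected when diagonal steps are allowed. We write $\delta_\Lambda(i)$ for the $\ell^\infty$-distance from $i$ to $\Z^2\setminus\Lambda$.

\begin{theorem}\label{thm:main}
Let $d=2$. There is a universal constant $c>0$ such that for all $1\le p\le2$, all $\beta\le\beta_c(p)$, all finite simply connected $\Lambda$, all $\xi,\zeta\in\R^{\Z^2}$ and all $f\in\R^\Lambda$, the measure $\mu=\mu_{\Lambda;\beta}^{\xi,\zeta}$ satisfies
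\begin{align}
\mu(f\cdot\phi\,;f\cdot\phi)&\ge c\beta^{-2/p}\,f\cdot\Delta_\Lambda^{-1}f,\label{eq:var}\\
\mu\big(e^{f\cdot\phi-\mu(f\cdot\phi)}\big)&\ge\exp\Big(\frac c2\beta^{-2/p}\,f\cdot\Delta_\Lambda^{-1}f\Big).\label{eq:exp}
\end{align}
For an arbitrary finite $\Lambda$, both bounds hold with $\Delta_\Lambda+\delta_\Lambda^{-2}$ in place of $\Delta_\Lambda$.
\end{theorem}

Exponential moments are allowed to be infinite throughout. The theorem is optimal in three respects.

\begin{proposition}\label{prop:sharp}
Let $d=2$.
\begin{enumerate}[label=(\roman*)]
\item If $\beta>\beta_c(p)$, there is no $c>0$ for which \eqref{eq:var} holds in all squares.
\item For $0<p\le2$ and all $\beta,\Lambda,f$ one has
\[
\mu^0_{\Lambda;\beta}(f\cdot\phi\,;f\cdot\phi)\le\frac{\Gamma(3/p)}{\Gamma(1/p)}\,\beta^{-2/p}\,f\cdot\Delta_\Lambda^{-1}f.
\]
\item For $p>2$ and any $\beta>0$ there is a linear $\xi$ with $\sup_N\mu^{\xi,0}_{\Lambda_N;\beta}(\phi_0;\phi_0)\le1$.
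\end{enumerate}
\end{proposition}

The large variance is not caused by rare events, as the next statement shows.

\begin{corollary}\label{cor:point}
Let $d=2$, $1\le p\le2$ and $\beta\le\beta_c(p)$. For all $N\ge2$, all finite $\Lambda\supset\Lambda_N$ and all $\xi,\zeta$,
\[
\mu_{\Lambda;\beta}^{\xi,\zeta}(\phi_0;\phi_0)\ge c\beta^{-2/p}\ln N,\qquad
\sup_{h\in\R}\mu_{\Lambda;\beta}^{\xi,\zeta}(\phi_0=h)\le\frac{C\beta^{1/p}}{\sqrt{\ln N}},
\]
with universal $c,C>0$. In particular, for any $\zeta$ the heights admit no infinite-volume Gibbs measure.
\end{corollary}

These results rest on the following comparison, which needs no assumption on the temperature, the dimension or the domain, and which includes the non-convex potentials $p<1$.

\begin{theorem}\label{thm:flat}
Let $d\ge1$, $0<p\le2$ and $\beta>0$. For all finite $\Lambda\subset\Z^d$ and all $\xi,\zeta,f$, the measures $\mu=\mu_{\Lambda;\beta}^{\xi,\zeta}$ and $\mu^0=\mu^0_{\Lambda;\beta}$ satisfy
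\begin{gather*}
\mu(f\cdot\phi\,;f\cdot\phi)\ge\mu^0\big((f\cdot\phi)^2\big),\qquad
\big|\mu(e^{\rmi f\cdot\phi})\big|\le\mu^0(e^{\rmi f\cdot\phi}),\\
\mu\big(e^{f\cdot\phi-\mu(f\cdot\phi)}\big)\ge\exp\Big(\tfrac12\mu^0\big((f\cdot\phi)^2\big)\Big).
\end{gather*}
\end{theorem}

For $p=2$ the first inequality is due to Regev and Stephens-Davidowitz \cite{RSD17}. Finally, for all $0<p\le2$ we characterize the validity of \eqref{eq:var} and \eqref{eq:exp} by a single observable of the flat model, its mean height.

\begin{theorem}\label{thm:smallp}
Let $d=2$, $0<p\le2$ and $\beta_1>0$. The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item The variance of $|\Lambda_N|^{-1}\sum_{i\in\Lambda_N}\phi_i$ under $\mu^0_{\Lambda_N;\beta_1}$ is bounded away from $0$, uniformly in $N$.
\item There is $c=c(p,\beta_1)>0$ such that \eqref{eq:var} and \eqref{eq:exp} hold for all $\beta\le\beta_1$, all finite simply connected $\Lambda$ and all $\xi,\zeta,f$.
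\end{enumerate}
If $\beta_1<\beta_0$, with $\beta_0$ as in \eqref{eq:OS}, then (b) holds, and it does so for all finite $\Lambda$.
\end{theorem}

Two questions remain open. For $p<1$ we do not prove that (a) holds for every $\beta_1<\beta_c(p)$. This is now a question about the flat model only, but the theory of \cite{L23} requires convexity. Also, for $\beta_0\le\beta\le\beta_c(p)$ and domains with holes, we do not know whether the term $\delta_\Lambda^{-2}$ in Theorem~\ref{thm:main} can be dropped.

\subsection{Main ideas of the proofs}

For $p\le2$ the weight $e^{-\beta|x|^p}$ is a mixture of Gaussians, so the $p$-SOS model is an integer-valued GFF with random conductances $\omega$. This representation is well known, and was used for flat interfaces in \cite{AHPS21,DvEG26}. For fixed $\omega$, boundary values and fiber shifts just translate the lattice on which a discrete Gaussian measure lives. By \cite{RSD17}, a translation can only increase the covariance.

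The difficulty is that the law of $\omega$ also depends on the boundary data. Our first observation is that it does so in a favorable direction. The inequality of \cite{RSD17}, applied to a single gradient, shows that the density of this law with respect to the flat one is decreasing in $\omega$. The flat law is positively associated. Hence arbitrary boundary data make the conductances stochastically smaller, and this increases the fluctuations once more. For real-valued fields, FKG arguments for random conductances appear in \cite{BC23,S24}.

It remains to bound the flat covariance from below as a quadratic form. The results of \cite{L23} concern averages of the heights, whereas \eqref{eq:var} must hold for test functions that oscillate on many scales, in an irregular domain. Our second contribution is an argument that bridges this gap. We average the flat covariance of a square of side $r$ over all translates of the square, in the spirit of finite range decompositions \cite{BGM04}. The result is a convolution operator with a non-negative kernel, and it increases with $r$. Therefore a lower bound at zero frequency, at every scale, gives a lower bound at all frequencies. We then patch these operators together along dyadic layers of the distance to the boundary, and absorb the cost of doing so by Hardy's inequality.

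\medskip

Section~\ref{sec:technical} states both steps for general Gaussian mixtures. Section~\ref{sec:lattice} recalls what we need about Gaussian measures on lattices. The two steps are carried out in Sections~\ref{sec:comparison} and~\ref{sec:squares}, and Section~\ref{sec:pSOS} deduces the results above. Hardy's inequality is discussed in Appendix~\ref{app:hardy}.

\section{Main technical results}\label{sec:technical}

\subsection{General notations}

Functions and matrices indexed by a finite set $\Lambda\subset\Z^d$ are extended by zero. We orient each edge $e=(i,j)$ in the positive coordinate direction and set $\nabla_e\sigma=\sigma_j-\sigma_i$. The set of edges with an endpoint in $\Lambda$ is $E_\Lambda$. The Laplacian is normalized by $\sigma\cdot\Delta\sigma=\|\nabla\sigma\|^2$, where $\|\cdot\|$ is the $\ell^2$-norm. Thus
\begin{equation}\label{eq:variational}
f\cdot\Delta_\Lambda^{-1}f=\sup_{0\neq\sigma\in\R^\Lambda}\frac{(f\cdot\sigma)^2}{\|\nabla\sigma\|^2}.
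\end{equation}
Inequalities between symmetric operators are meant in the sense of quadratic forms. Lattice distances are $\ell^\infty$-distances. Two sets are \emph{separated} if they are disjoint and no edge joins them. The letter $C$ denotes universal constants, whose value may vary.

\subsection{Models}

We consider weights of the form
\begin{equation}\label{eq:mixture}
I(x)=\int e^{-\omega x^2}\nu(d\omega),
\end{equation}
where $\nu$ is a probability measure on $(0,\infty)$. We assume that $b\in(0,\infty)$ is such that
\begin{equation}\label{eq:b}
\int_\R x^2I(x)\,dx\le b\int_\R I(x)\,dx<\infty.
\end{equation}
For finite $\Lambda$ and $\alpha\in\R^{E_\Lambda}$, define a probability measure on $\Z^\Lambda$ by
\[
\mu_\Lambda^\alpha(n)\propto\prod_{e\in E_\Lambda}I(\nabla_en+\alpha_e).
\]
The weight $I$ is at most $1$ and decreases in $|x|$. Keeping only the edges of a spanning forest rooted outside $\Lambda$, one sees that this measure is well defined and has finite second moments. The flat measure $\mu_\Lambda^0$ is centered, and we denote its covariance matrix by $\Cov_\Lambda$.

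\begin{remark}\label{rem:pSOS}
For $0<p<2$, the function $s\mapsto e^{-\beta s^{p/2}}$ is the Laplace transform of a one-sided stable law \cite[Section XIII.6]{F71}, and for $p=2$ that of a point mass. So $I(x)=e^{-\beta|x|^p}$ satisfies \eqref{eq:mixture} and \eqref{eq:b}, with
\[
b=\beta^{-2/p}\,\Gamma(3/p)/\Gamma(1/p).
\]
If $\alpha$ is the gradient of the function equal to $\zeta$ on $\Lambda$ and to $\xi$ elsewhere, then the law of $n+\zeta$ on $\Lambda$ under $\mu_\Lambda^\alpha$ is $\mu_{\Lambda;\beta}^{\xi,\zeta}$.
\end{remark}

\subsection{Statements}

\begin{theorem}\label{thm:comparison}
For all finite $\Lambda\subset\Z^d$, all $\alpha\in\R^{E_\Lambda}$ and all $f\in\R^\Lambda$,
\begin{align}
\mu_\Lambda^\alpha(f\cdot n\,;f\cdot n)&\ge f\cdot\Cov_\Lambda f,\label{eq:comp1}\\
\mu_\Lambda^\alpha(e^{f\cdot n})&\ge\exp\big(\mu_\Lambda^\alpha(f\cdot n)+\tfrac12f\cdot\Cov_\Lambda f\big),\label{eq:comp2}\\
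|\mu_\Lambda^\alpha(e^{\rmi f\cdot n})|&\le\mu_\Lambda^0(e^{\rmi f\cdot n}).\label{eq:comp3}
\end{align}
\end{theorem}

For the second statement let $d=2$ and $B_r=\{1,\dots,r-1\}^2$.

\begin{theorem}\label{thm:squares}
Suppose that for some $a>0$,
\begin{equation}\label{eq:a}
\sum_{i,j\in B_r}\Cov_{B_r}(i,j)\ge ar^4\qquad\text{for all }r\in\{2,4,8,\dots\}.
\end{equation}
Then there is $c>0$, depending only on $a$ and $b$, such that $\Cov_\Lambda\ge c(\Delta_\Lambda+\delta_\Lambda^{-2})^{-1}$ for every finite $\Lambda\subset\Z^2$, and $\Cov_\Lambda\ge c\Delta_\Lambda^{-1}$ if $\Lambda$ is simply connected.
\end{theorem}

\section{Gaussian measures on lattices}\label{sec:lattice}

We claim no novelty for this section. Item (d) below is classical. The other items are contained in \cite{RSD17} or follow from the same duplication of variables, which is of the type introduced by Ginibre \cite{G70}. We include the short proof.

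Let $E$ be a finite set and $L\subset\R^E$ a discrete subgroup. For $\omega\in(0,\infty)^E$ and $\alpha\in\R^E$ put
\[
q(x)=\sum_{e\in E}\omega_ex_e^2,\qquad Z_\omega(\alpha)=\sum_{x\in L+\alpha}e^{-q(x)}.
\]
Let $\langle\cdot\rangle_{\omega,\alpha}$ be the probability measure on $L+\alpha$ with weights $e^{-q(x)}/Z_\omega(\alpha)$. For $t\in\R^E$ define
\[
v_t(\omega)=\langle(t\cdot x)^2\rangle_{\omega,0},\qquad g_t(\omega)=\langle\cos(t\cdot x)\rangle_{\omega,0}.
\]
We write $\partial_e$ for the derivative in $\omega_e$.

\begin{lemma}\label{lem:lattice}
For all $\omega,\alpha,t$ and $e$ the following hold.
\begin{enumerate}[label=(\alph*)]
\item $\langle t\cdot x\,;t\cdot x\rangle_{\omega,\alpha}\ge v_t(\omega)$.
\item $|\langle e^{\rmi t\cdot x}\rangle_{\omega,\alpha}|\le g_t(\omega)$.
\item $\partial_ev_t\le0$ and $\partial_eg_t\ge0$.
\item $Z_\omega(\alpha)\le Z_\omega(0)$ and $v_t(\omega)\le\sum_et_e^2/(2\omega_e)$.
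\end{enumerate}
\end{lemma}

\begin{proof}
Let $X$ and $Y$ be independent with laws $\langle\cdot\rangle_{\omega,\alpha}$ and $\langle\cdot\rangle_{\omega,0}$, and set $S=X+Y$, $D=X-Y$. This change of variables is a bijection from $(L+\alpha)\times L$ onto the set of pairs in $(L+\alpha)^2$ with $S-D\in2L$, and
\[
q(X)+q(Y)=\tfrac12q(S)+\tfrac12q(D).
\]
So, conditionally on their common class modulo $2L$, the variables $S$ and $D$ are independent and identically distributed. If $F$ is a complex function of polynomial growth and $m$ is the conditional mean of $F(S)$, we get
\begin{equation}\label{eq:duplication}
\mathbb E[F(S)F(D)]=\mathbb E[m^2],\qquad\mathbb E[F(S)\overline{F(D)}]=\mathbb E[|m|^2].
\end{equation}

For $F(x)=t\cdot x$, since $Y$ is centered, this gives
\[
\mathbb E[(t\cdot X)^2]-\mathbb E[(t\cdot Y)^2]=\mathbb E[m^2]\ge(\mathbb E[m])^2=(\mathbb E[t\cdot X])^2,
\]
which is (a). For $F(x)=e^{\rmi t\cdot x/2}$ the two left-hand sides in \eqref{eq:duplication} are $\mathbb E[e^{\rmi t\cdot X}]$ and $\mathbb E[e^{\rmi t\cdot Y}]$, which proves (b).

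For (c) take $\alpha=0$. The real functions $F(x)=x_e\,(t\cdot x)$ and $F(x)=x_e\sin(t\cdot x/2)$ give, respectively,
\begin{align*}
0&\le\mathbb E\big[(X_e^2-Y_e^2)((t\cdot X)^2-(t\cdot Y)^2)\big]=2\langle x_e^2\,;(t\cdot x)^2\rangle_{\omega,0}=-2\partial_ev_t,\\
0&\le\tfrac12\mathbb E\big[(X_e^2-Y_e^2)(\cos(t\cdot Y)-\cos(t\cdot X))\big]=-\langle x_e^2\,;\cos(t\cdot x)\rangle_{\omega,0}=\partial_eg_t.
\end{align*}

For (d) write $\alpha=\alpha'+\alpha''$, with $\alpha'$ in the span of $L$ and $\alpha''$ orthogonal to it with respect to $q$. Then $Z_\omega(\alpha)=e^{-q(\alpha'')}Z_\omega(\alpha')$. On the span of $L$ the function $Z_\omega$ is periodic, with positive Fourier coefficients by Poisson summation. It is therefore maximal at $0$. Completing the square now gives $\langle e^{t\cdot x}\rangle_{\omega,0}\le\exp(\sum_et_e^2/(4\omega_e))$, and the bound on $v_t$ is the second order term of this inequality.
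\end{proof}

\section{Comparison with the flat interface}\label{sec:comparison}

\subsection{Monotonicity of the conductances}

Fix $\Lambda$, and take $E=E_\Lambda$ and $L=\{\nabla n:n\in\Z^\Lambda\}$ in Section~\ref{sec:lattice}. The map $n\mapsto x=\nabla n+\alpha$ is a bijection onto $L+\alpha$. Inserting \eqref{eq:mixture} on each edge, we find that the law of $x$ under $\mu_\Lambda^\alpha$ is
\begin{equation}\label{eq:annealed}
\int P^\alpha(d\omega)\,\langle\cdot\rangle_{\omega,\alpha},\qquad\text{where }P^\alpha(d\omega)\propto Z_\omega(\alpha)\prod_{e\in E}\nu(d\omega_e).
\end{equation}
Monotonicity of functions of $\omega$ is understood coordinatewise and in the weak sense.

\begin{claim}\label{claim:FKG}
If $R:(0,\infty)^E\to(0,1]$ is decreasing, then the probability measure proportional to $R\,dP^0$ is stochastically smaller than $P^0$. If $R$ is increasing, it is stochastically larger.
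\end{claim}

\begin{proof}
By Lemma~\ref{lem:lattice}(c),
\[
\partial_{e'}\partial_e\ln Z_\omega(0)=-\partial_{e'}\langle x_e^2\rangle_{\omega,0}\ge0.
\]
Hence $Z_{\omega\vee\omega'}(0)Z_{\omega\wedge\omega'}(0)\ge Z_\omega(0)Z_{\omega'}(0)$. This is the lattice condition for the density of $P^0$ with respect to a product measure. By the FKG inequality (see \cite{KR80} for products of totally ordered spaces), bounded increasing functions are positively correlated under $P^0$. The claim follows.
\end{proof}

\begin{claim}\label{claim:domination}
For every $\alpha$, the measure $P^\alpha$ is stochastically smaller than $P^0$.
\end{claim}

\begin{proof}
We have $dP^\alpha\propto R\,dP^0$ with $R(\omega)=Z_\omega(\alpha)/Z_\omega(0)$, and $0<R\le1$ by Lemma~\ref{lem:lattice}(d). By Lemma~\ref{lem:lattice}(a),
\[
\partial_e\ln R=\langle x_e^2\rangle_{\omega,0}-\langle x_e^2\rangle_{\omega,\alpha}\le\langle x_e^2\rangle_{\omega,0}-\langle x_e;x_e\rangle_{\omega,\alpha}\le0.
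\]
So Claim~\ref{claim:FKG} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comparison}]
Let $t=\nabla\Delta_\Lambda^{-1}f$, so that $f\cdot n=t\cdot\nabla n=t\cdot x-t\cdot\alpha$. The constant $t\cdot\alpha$ affects none of the three inequalities, so we may work with $t\cdot x$. Since $v_t$ is decreasing and $g_t$ is increasing, Claim~\ref{claim:domination} gives
\begin{equation}\label{eq:averages}
\int v_t\,dP^\alpha\ge\int v_t\,dP^0=f\cdot\Cov_\Lambda f,\qquad
\int g_t\,dP^\alpha\le\int g_t\,dP^0=\mu_\Lambda^0(e^{\rmi f\cdot n}).
\end{equation}
The variance of a mixture is at least the average of the variances. Thus \eqref{eq:comp1} follows from \eqref{eq:annealed}, Lemma~\ref{lem:lattice}(a) and \eqref{eq:averages}. Likewise, \eqref{eq:comp3} follows from Lemma~\ref{lem:lattice}(b) and the triangle inequality.

For \eqref{eq:comp2}, fix $\omega$ and let $\ell(s)=\ln\langle e^{st\cdot x}\rangle_{\omega,\alpha}$. Tilting $\langle\cdot\rangle_{\omega,\alpha}$ by $e^{st\cdot x}$ produces a translate of $\langle\cdot\rangle_{\omega,\alpha(s)}$, where $\alpha(s)_e=\alpha_e-st_e/(2\omega_e)$. By Lemma~\ref{lem:lattice}(a) we have $\ell''(s)\ge v_t(\omega)$ for all $s$, and so
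\[
\langle e^{t\cdot x}\rangle_{\omega,\alpha}\ge\exp\big(\langle t\cdot x\rangle_{\omega,\alpha}+\tfrac12v_t(\omega)\big).
\]
Integrate against $P^\alpha$, and apply Jensen's inequality and \eqref{eq:averages}.
\end{proof}

\subsection{Properties of the flat covariance}

We will need the following facts, versions of which can be found in \cite{AHPS21,LO24,vEL23b}.

\begin{lemma}\label{lem:flat}
Let $\Lambda,\Lambda'$ be finite.
\begin{enumerate}[label=(\alph*)]
\item If $\Lambda'\subset\Lambda$, then $\Cov_{\Lambda'}\le\Cov_\Lambda$. If $\Lambda,\Lambda'$ are separated, then $\Cov_{\Lambda\cup\Lambda'}=\Cov_\Lambda+\Cov_{\Lambda'}$.
\item All entries of $\Cov_\Lambda$ are non-negative.
\item $\Cov_\Lambda\le b\Delta_\Lambda^{-1}$.
\item If $\tilde I$ is another weight of the form \eqref{eq:mixture}, then the flat covariance for the weight $I\tilde I$ is at most $\Cov_\Lambda$.
\end{enumerate}
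\end{lemma}

\begin{proof}
(a) Given the heights in $\Lambda\setminus\Lambda'$, the heights in $\Lambda'$ have law $\mu_{\Lambda'}^\alpha$ for some $\alpha$. Apply \eqref{eq:comp1} to the conditional variance. The second statement holds because the measure factorizes.

(b) Write $n_i=s_i|n_i|$ with $s_i=\pm1$, using independent fair signs where $n_i=0$. Given $|n|$, the signs form an Ising model without external field, with couplings
\[
\frac12\ln\frac{I(|n_i|-|n_j|)}{I(|n_i|+|n_j|)}\ge0.
\]
The claim follows from Griffiths' first inequality.

(c) By Lemma~\ref{lem:lattice}(d),
\[
\partial_e\ln\big(\omega_e^{1/2}Z_\omega(0)\big)=\frac1{2\omega_e}-\langle x_e^2\rangle_{\omega,0}\ge0.
\]
So under $P^0$, given the other conductances, the law of $\omega_e$ has an increasing density with respect to $\omega^{-1/2}\nu(d\omega)$. Consequently
\[
\int\frac{dP^0}{2\omega_e}\le\frac{\int\frac12\omega^{-3/2}\nu(d\omega)}{\int\omega^{-1/2}\nu(d\omega)}=\frac{\int x^2I(x)\,dx}{\int I(x)\,dx}\le b.
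\]
With $t=\nabla\Delta_\Lambda^{-1}f$, Lemma~\ref{lem:lattice}(d) now gives
\[
f\cdot\Cov_\Lambda f=\int v_t\,dP^0\le b\|t\|^2=b\,f\cdot\Delta_\Lambda^{-1}f.
\]

(d) The model with weight $I\tilde I$ has conductances $\omega+\tilde\omega$. Given $\tilde\omega$, the law of $\omega$ is proportional to $R\,dP^0$ with $R(\omega)=Z_{\omega+\tilde\omega}(0)/Z_\omega(0)\le1$. By Lemma~\ref{lem:lattice}(c),
\[
\partial_e\ln R=\langle x_e^2\rangle_{\omega,0}-\langle x_e^2\rangle_{\omega+\tilde\omega,0}\ge0\qquad\text{and}\qquad v_t(\omega+\tilde\omega)\le v_t(\omega).
\]
By Claim~\ref{claim:FKG}, the conditional mean of $v_t(\omega+\tilde\omega)$ is therefore at most $\int v_t\,dP^0$.
\end{proof}

\section{From squares to general domains}\label{sec:squares}

In this section we prove Theorem~\ref{thm:squares}. We take $d=2$, assume \eqref{eq:a}, and let $r$ range over $\{2,4,8,\dots\}$.

\subsection{Averaged covariances}

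On $\ell^2(\Z^2)$ define
\[
K_r=\frac1{r^2}\sum_{z\in\Z^2}\Cov_{B_r+z},\qquad A_r=\Delta+r^{-2}.
\]
The operator $K_r$ is the convolution with an even kernel $k_r$, which is supported within distance $r-2$ of the origin. By Lemma~\ref{lem:flat}(b) and \eqref{eq:a},
\begin{equation}\label{eq:mass}
k_r\ge0,\qquad\sum_ik_r(i)=\frac1{r^2}\sum_{i,j}\Cov_{B_r}(i,j)\ge ar^2.
\end{equation}
The translates $B_r+z$ fall into $r^2$ families according to $z$ modulo $r\Z^2$, and the squares in one family are pairwise separated. By Lemma~\ref{lem:flat}(a), for every finite $U$,
\begin{equation}\label{eq:families}
\frac1{r^2}\sum_{z:\,B_r+z\subset U}\Cov_{B_r+z}\le\Cov_U.
\end{equation}

\begin{lemma}\label{lem:symbol}
We have $\frac a{40}A_r^{-1}\le K_r\le2bA_r^{-1}$.
\end{lemma}

\begin{proof}
The square $B_{2r}$ contains four separated translates of $B_r$. Using Lemma~\ref{lem:flat}(a) and summing over translations, we get $K_r\le K_{2r}$. Hence the Fourier symbols
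\[
\hat k_r(\theta)=\sum_ik_r(i)\cos(\theta\cdot i),\qquad\theta\in[-\pi,\pi]^2,
\]
increase with $r$. The symbol $\lambda$ of $\Delta$ satisfies $\lambda(\theta)\ge2\pi^{-2}|\theta|_1^2$, where $|\theta|_1=|\theta_1|+|\theta_2|$.

Given $\theta$, let $s$ be the largest element of $\{2,4,8,\dots,r\}$ with $(s-2)|\theta|_1\le1$. Either $s=r$, or $2s|\theta|_1>1$ and so $s^{-2}\le2\pi^2\lambda(\theta)$. In both cases $s^{-2}\le20(\lambda(\theta)+r^{-2})$. On the support of $k_s$ we have $\cos(\theta\cdot i)\ge\frac12$. So by \eqref{eq:mass},
\[
\hat k_r(\theta)\ge\hat k_s(\theta)\ge\frac{as^2}2\ge\frac a{40(\lambda(\theta)+r^{-2})}.
\]
This is the lower bound.

For the upper bound let $f$ be finitely supported. Fix one of the $r^2$ families, and let $G$ be the union of its squares that meet $\supp f$. Any $\sigma\in\R^G$ vanishes on every $r$-th column. Hence $\|\sigma\|^2\le r^2\|\nabla\sigma\|^2$, that is, $\sigma\cdot A_r\sigma\le2\|\nabla\sigma\|^2$. By Lemma~\ref{lem:flat}(c) and \eqref{eq:variational},
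\[
f\cdot\Cov_Gf\le b\,f\cdot\Delta_G^{-1}f\le2b\,f\cdot A_r^{-1}f.
\]
The average of the left-hand side over the families is $f\cdot K_rf$.
\end{proof}

The inverse of $K_r$ need not have finite range, so we approximate it by a truncated Neumann series. Let $\kappa=a/(80b)$, which lies in $(0,1]$ by Lemma~\ref{lem:symbol}.

\begin{lemma}\label{lem:inverse}
Let $\sigma$ be finitely supported and let $M\ge2$ be an integer. Then $\sigma=K_rh+u$, where $h$ and $u$ are supported within distance $(M-1)r$ of $\supp\sigma$, and
\[
h\cdot K_rh\le\frac{40}a\,\sigma\cdot A_r\sigma,\qquad u\cdot A_ru\le(1-\kappa)^{2M-2}\,\sigma\cdot A_r\sigma.
\]
\end{lemma}

\begin{proof}
The convolution operator $T=1-K_rA_r/(2b)$ has range at most $r$, and its symbol lies in $[0,1-\kappa]$ by Lemma~\ref{lem:symbol}. Set
\[
h=\frac1{2b}A_r\sum_{k=0}^{M-2}T^k\sigma,\qquad u=T^{M-1}\sigma.
\]
Then $K_rh=(1-T^{M-1})\sigma$, and the supports are as claimed. All these operators commute. This gives the bound on $u$, and also
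\[
h\cdot K_rh=\sigma\cdot K_r^{-1}(1-T^{M-1})^2\sigma\le\sigma\cdot K_r^{-1}\sigma\le\frac{40}a\,\sigma\cdot A_r\sigma.\qedhere
\]
\end{proof}

\subsection{Decomposition into layers}

\begin{proof}[Proof of Theorem~\ref{thm:squares}]
Write $\delta=\delta_\Lambda$, and for $\tau\in\R^\Lambda$ let
\[
\Ecal(\tau)=\|\nabla\tau\|^2+\sum_{i\in\Lambda}\frac{\tau_i^2}{\delta(i)^2}.
\]
Fix $f\in\R^\Lambda$ and set $\sigma=(\Delta_\Lambda+\delta^{-2})^{-1}f$. Then $f\cdot\sigma=\Ecal(\sigma)$, and $f\cdot\tau\le\Ecal(\sigma)^{1/2}\Ecal(\tau)^{1/2}$ for all $\tau\in\R^\Lambda$. We have to show that $f\cdot\Cov_\Lambda f\ge c\,\Ecal(\sigma)$.

\emph{Step 1: cutting $\sigma$ into layers.} For $m\ge0$ let $\eta_m:\R\to[0,1]$ be the piecewise linear hat function that equals $1$ at $2^m$ and vanishes outside $(2^{m-1},2^{m+1})$. These functions sum to $1$ on $[1,\infty)$. Put
\[
\sigma^m=\eta_m(\delta)\sigma,\qquad\Ecal_m=\|\nabla\sigma^m\|^2+4^{-m}\|\sigma^m\|^2,
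\]
so that $\sigma=\sum_m\sigma^m$ is a finite sum. For $i\in\Lambda$ and $j\sim i$,
\[
\sigma^m_i-\sigma^m_j=\eta_m(\delta(j))(\sigma_i-\sigma_j)+\sigma_i\big(\eta_m(\delta(i))-\eta_m(\delta(j))\big).
\]
The last bracket is at most $2^{1-m}$ in absolute value, and it vanishes unless $2^{m+1}\ge\delta(i)$. So the sum of its squares over $m$ is at most $C\delta(i)^{-2}$. Moreover $\sum_m\eta_m^2\le1$, and $4^{-m}\le4\delta^{-2}$ on $\supp\sigma^m$. It follows that
\begin{equation}\label{eq:layers}
\sum_m\Ecal_m\le C\Ecal(\sigma).
\end{equation}

\emph{Step 2: representing each layer.} Let $M\ge2$ be a power of two, to be fixed below, and let
\[
U_m=\{i:\ 2^{m-2}<\delta(i)<2^{m+2}\}\subset\Lambda.
\]
We claim that for a suitable $r_m$ one can write $\sigma^m=K_{r_m}h^m+u^m$, in such a way that $U_m$ contains $\supp u^m$ and every translate of $B_{r_m}$ that meets $\supp h^m$, and
\begin{equation}\label{eq:pieces}
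h^m\cdot K_{r_m}h^m\le\frac{640M^2}a\Ecal_m,\qquad\Ecal(u^m)\le16M^2(1-\kappa)^{2M-2}\Ecal_m.
\end{equation}

If $2^m\ge8M$, apply Lemma~\ref{lem:inverse} with $r_m=2^m/(4M)$. The sets in question lie within distance $Mr_m=2^{m-2}$ of $\supp\sigma^m$, and hence in $U_m$. We have $\sigma^m\cdot A_{r_m}\sigma^m\le16M^2\Ecal_m$. Since $\delta\ge r_m$ on $U_m$, we also have $\Ecal(u^m)\le u^m\cdot A_{r_m}u^m$. This gives \eqref{eq:pieces}.

If $2^m<8M$, take $r_m=2$. The square $B_2$ is a single site, and $K_2$ is multiplication by $k_2(0)\ge4a$. So we can take $h^m=\sigma^m/k_2(0)$ and $u^m=0$. Then $h^m\cdot K_2h^m\le4^m\Ecal_m/(4a)\le16M^2\Ecal_m/a$, as required.

\emph{Step 3: summing the layers.} Sets $U_m$ whose indices are distinct and congruent modulo $4$ are separated. With $u=\sum_mu^m$, and using Lemma~\ref{lem:flat}(a), we obtain
\begin{equation}\label{eq:overlap}
\sum_m\Cov_{U_m}\le4\Cov_\Lambda,\qquad\Ecal(u)\le4\sum_m\Ecal(u^m).
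\end{equation}
By \eqref{eq:layers}--\eqref{eq:overlap} we can fix $M$, depending only on $\kappa$, such that $\Ecal(u)\le\frac14\Ecal(\sigma)$.

Only squares contained in $U_m$ contribute to $K_{r_m}h^m$. The Cauchy--Schwarz inequality and \eqref{eq:families} therefore give
\[
f\cdot K_{r_m}h^m=\frac1{r_m^2}\sum_{z:\,B_{r_m}+z\subset U_m}f\cdot\Cov_{B_{r_m}+z}h^m\le(f\cdot\Cov_{U_m}f)^{1/2}(h^m\cdot K_{r_m}h^m)^{1/2}.
\]
We sum over $m$, and use Cauchy--Schwarz again together with \eqref{eq:layers}--\eqref{eq:overlap}. This yields
\[
\Ecal(\sigma)=\sum_mf\cdot K_{r_m}h^m+f\cdot u\le(f\cdot\Cov_\Lambda f)^{1/2}\Big(\frac{CM^2}a\Ecal(\sigma)\Big)^{1/2}+\frac12\Ecal(\sigma).
\]
Hence $f\cdot\Cov_\Lambda f\ge\frac a{4CM^2}\Ecal(\sigma)$, which is the first assertion. If $\Lambda$ is simply connected, then $\Delta_\Lambda+\delta^{-2}\le C\Delta_\Lambda$ by Lemma~\ref{lem:hardy}, and the second assertion follows.
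\end{proof}

\section{\texorpdfstring{Proof of the results for $p$-SOS models}{Proof of the results for p-SOS models}}\label{sec:pSOS}

By Remark~\ref{rem:pSOS}, Theorem~\ref{thm:flat} is a special case of Theorem~\ref{thm:comparison}. From now on $d=2$, and $\Cov_{\Lambda;\beta}$ denotes the covariance matrix of $\mu^0_{\Lambda;\beta}$.

\subsection{Dependence on the temperature}

The optimal power of $\beta$ comes from a further application of the comparison inequality.

\begin{lemma}\label{lem:scaling}
For $0<p\le2$, $\beta\le\beta_1$ and finite $\Lambda$, we have $\Cov_{\Lambda;\beta}\ge\frac14(\beta_1/\beta)^{2/p}\,\Cov_{\Lambda;\beta_1}$.
\end{lemma}

\begin{proof}
Let $k=\lfloor(\beta_1/\beta)^{1/p}\rfloor\ge\frac12(\beta_1/\beta)^{1/p}$. Write $\phi=kn+\rho$ with $\rho\in\{0,\dots,k-1\}^\Lambda$. Under $\mu^0_{\Lambda;\beta}$ and given $\rho$, the field $n$ has law $\mu_\Lambda^\alpha$ for the weight $e^{-\beta k^p|x|^p}$ and $\alpha=\nabla\rho/k$. Applying \eqref{eq:comp1} to the conditional variance gives $\Cov_{\Lambda;\beta}\ge k^2\Cov_{\Lambda;\beta k^p}$. Since $\beta k^p\le\beta_1$, Lemma~\ref{lem:flat}(d) gives $\Cov_{\Lambda;\beta k^p}\ge\Cov_{\Lambda;\beta_1}$.
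\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smallp}]
The square $B_r$ is a translate of $\Lambda_{r/2-1}$ and has at least $r^2/4$ sites. So (a) implies \eqref{eq:a} at $\beta_1$. Theorem~\ref{thm:squares} and Lemma~\ref{lem:scaling} then give $\Cov_{\Lambda;\beta}\ge c\beta^{-2/p}\Delta_\Lambda^{-1}$ for $\beta\le\beta_1$ and simply connected $\Lambda$. Now (b) follows from Theorem~\ref{thm:flat}.

Conversely, let $f$ equal $|\Lambda_N|^{-1}$ on $\Lambda_N$. The test function $\sigma=\delta_{\Lambda_N}$ in \eqref{eq:variational} shows that $f\cdot\Delta_{\Lambda_N}^{-1}f$ is bounded away from $0$. So (b) implies (a).

If $\beta_1<\beta_0$, then \eqref{eq:OS} gives $\Cov_{\Lambda;\beta_1}\ge c\Delta_\Lambda^{-1}$ for all finite $\Lambda$. We conclude with Lemma~\ref{lem:scaling} and Theorem~\ref{thm:flat} as before.
\end{proof}

\subsection{Optimality}

We recall the Peierls argument in a form that allows non-even potentials.

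\begin{lemma}\label{lem:peierls}
There is a universal $w_0$ with the following property. Let $W:\Z\to[0,\infty)$ be convex, with $W(0)=0$ and $W(\pm1)\ge w_0$. For any finite $\Lambda$, under the measure on $\Z^\Lambda$ with weights $\exp(-\sum_eW(\nabla_e\psi))$, the mean of $\psi_0^2$ is at most $1$.
\end{lemma}

\begin{proof}
Suppose that $\psi_0\ge k\ge1$. For $1\le j\le k$ let $\gamma_j$ be the outer contour of the component of $0$ in $\{\psi\ge j\}$. These contours are nested. Across an edge that crosses $l$ of them, $\psi$ increases inwards by at least $l$. By convexity, subtracting from $\psi$ the indicators of their interiors lowers the energy by at least $w_0\sum_j|\gamma_j|$. For given contours this map is injective. So the probability of $\psi_0\ge k$ is at most $(\sum_\gamma e^{-w_0|\gamma|})^k$, where $\gamma$ runs over the contours around $0$. The same bound holds for $\psi_0\le-k$, and the sum over $\gamma$ tends to $0$ as $w_0\to\infty$.
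\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Item (i) follows from the definition of $\beta_c(p)$, since $\Delta_{\Lambda_N}^{-1}(0,0)$ is of order $\ln N$. Item (ii) is Lemma~\ref{lem:flat}(c) combined with Remark~\ref{rem:pSOS}.

For (iii) let $\xi_i=k(i_1+i_2)$ with a positive integer $k$, and let $\psi=\phi-\xi$. As $\sum_e\nabla_e\psi=0$, the law of $\psi$ is of the form in Lemma~\ref{lem:peierls}, with
\[
W(x)=\beta\big(|k+x|^p-k^p-pk^{p-1}x\big).
\]
Here $W(\pm1)\sim\frac12\beta p(p-1)k^{p-2}$, which exceeds $w_0$ for large $k$ because $p>2$.
\end{proof}

\subsection{Lower bound in the rough phase}

Our input from the theory of the flat model is the following special case of the effective temperature gap and of delocalization at the transition point. Let $Q_n=(-n,n)^2\cap\Z^2$, and let $H_m(\phi)$ be the average of $\phi$ over $Q_m\setminus Q_{m-1}$.

\begin{theorem}[{Lammers \cite[Theorems 4 and 5]{L23}}]\label{thm:lammers}
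There is a universal $T_0>0$ such that the following holds for $1\le p\le2$. The set of $\beta$ for which $\mu^0_{Q_n;\beta}(\phi_0^2)\to\infty$ is closed in $(0,\infty)$. For $\beta$ in this set, $n\ge8000$ and $1\le m\le n/8$,
\[
\mu^0_{Q_n;\beta}(H_m^2)\ge T_0\ln(n/m).
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:OS} and Lemma~\ref{lem:peierls}, we have $\beta_0\le\beta_c(p)\le w_0$ for $1\le p\le2$. We first work at $\beta=\beta_c=\beta_c(p)$. Then \eqref{eq:b} holds with a universal $b$. The variance at the origin increases with the domain, so $\beta_c$ is the supremum of the closed set in Theorem~\ref{thm:lammers}, and hence belongs to it. We claim that \eqref{eq:a} holds with a universal $a$.

Let $\bar H_m$ be the average over $Q_m$. The discrete trace and Poincaré inequalities on $Q_m$ give
\[
|H_m(\sigma)-\bar H_m(\sigma)|^2\le C\|\nabla\sigma\|^2+\frac C{m^2}\sum_{i\in Q_m}\big(\sigma_i-\bar H_m(\sigma)\big)^2\le C\|\nabla\sigma\|^2.
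\]
By \eqref{eq:variational} and Lemma~\ref{lem:flat}(c), the flat variance of $H_m-\bar H_m$ is therefore at most $Cb$ in any domain. Fix a universal power of two $\ell\ge8000$ with $\sqrt{T_0\ln\ell}\ge1+\sqrt{Cb}$. If $n\ge\ell$ is a power of two and $m=n/\ell$, then Theorem~\ref{thm:lammers} and the triangle inequality give $\mu^0_{Q_n;\beta_c}(\bar H_m^2)\ge1$. All covariances are non-negative, so
\[
\sum_{i,j\in Q_n}\Cov_{Q_n;\beta_c}(i,j)\ge|Q_m|^2\,\mu^0_{Q_n;\beta_c}(\bar H_m^2)\ge(n/\ell)^4.
\]
Since $Q_n$ is a translate of $B_{2n}$, this proves \eqref{eq:a} for $r\ge2\ell$. For $r\le\ell$, Lemma~\ref{lem:flat}(a) bounds the sum in \eqref{eq:a} from below by
\[
\mu^0_{\{0\};\beta_c}(\phi_0^2)\ge\mu^0_{\{0\};\beta_c}(\phi_0\ne0)\ge\frac{2e^{-4w_0}}{1+2e^{-4w_0}}.
\]
This proves the claim.

Theorem~\ref{thm:squares} now applies at $\beta_c$ with a universal constant. By Lemma~\ref{lem:scaling} and $\beta_c\ge\beta_0$, for all $\beta\le\beta_c$ we get
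\[
\Cov_{\Lambda;\beta}\ge c\beta^{-2/p}(\Delta_\Lambda+\delta_\Lambda^{-2})^{-1},
\]
and $\Cov_{\Lambda;\beta}\ge c\beta^{-2/p}\Delta_\Lambda^{-1}$ if $\Lambda$ is simply connected, with a universal $c>0$. Theorem~\ref{thm:flat} turns these bounds into the assertions for arbitrary $\xi$ and $\zeta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:point}]
By Lemma~\ref{lem:flat}(a) and Theorem~\ref{thm:main} in $\Lambda_N$,
\begin{equation}\label{eq:flatpoint}
\mu^0_{\Lambda;\beta}(\phi_0^2)\ge c\beta^{-2/p}\ln N.
\end{equation}
The variance bound follows from Theorem~\ref{thm:flat}. Next let $\pi_k=\mu^0_{\Lambda;\beta}(\phi_0=k)$. Fourier inversion and Theorem~\ref{thm:flat} give
\[
\mu_{\Lambda;\beta}^{\xi,\zeta}(\phi_0=h)\le\frac1{2\pi}\int_{-\pi}^\pi\big|\mu_{\Lambda;\beta}^{\xi,\zeta}(e^{\rmi s\phi_0})\big|\,ds\le\frac1{2\pi}\int_{-\pi}^\pi\mu^0_{\Lambda;\beta}(e^{\rmi s\phi_0})\,ds=\pi_0.
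\]
For convex nearest-neighbor gradient potentials, the law of a single height is log-concave \cite[Section 8.2]{S05}. The sequence $(\pi_k)$ is also even, so it decreases in $|k|$. With $k_0=\lceil1/\pi_0\rceil$ we thus have $\pi_{k_0}\le1/(2k_0)\le\pi_0/2$. By log-concavity, $\pi_k\le2\pi_02^{-|k|/k_0}$ for all $k$. Hence
\[
\mu^0_{\Lambda;\beta}(\phi_0^2)\le C\pi_0k_0^3\le C\pi_0^{-2},
\]
and \eqref{eq:flatpoint} gives the second bound. Finally, by this bound and the DLR equations in $\Lambda_N$ with $N\to\infty$, a Gibbs measure would give probability zero to each of the countably many values of $\phi_0$. This is impossible.
\end{proof}

\appendix

\section{Hardy's inequality}\label{app:hardy}

Ancona \cite{A86} proved that for a simply connected domain $D\subsetneq\R^2$ and $u\in H_0^1(D)$,
\begin{equation}\label{eq:ancona}
\int_D\frac{u(z)^2}{\dist(z,\partial D)^2}\,dz\le16\int_D|\nabla u|^2,
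\end{equation}
where $\dist$ is the Euclidean distance. We transfer this to the lattice.

\begin{lemma}\label{lem:hardy}
For finite simply connected $\Lambda\subset\Z^2$ and $\sigma\in\R^\Lambda$,
\[
\sum_{i\in\Lambda}\frac{\sigma_i^2}{\delta_\Lambda(i)^2}\le C\|\nabla\sigma\|^2.
\]
\end{lemma}

\begin{proof}
Cut each unit square along a diagonal, choosing one with both endpoints outside $\Lambda$ whenever possible. Let $u$ be the piecewise affine extension of $\sigma$. Every lattice edge is a leg of two triangles, so $\int|\nabla u|^2=\|\nabla\sigma\|^2$.

Let $F$ be the union of $\Z^2\setminus\Lambda$ and of all edges of the triangulation with both endpoints in this set. Then $F$ is closed, connected and unbounded, and $u=0$ on $F$. The components of $\R^2\setminus F$ are bounded and simply connected. Summing \eqref{eq:ancona} over them gives
\[
\int_{\R^2\setminus F}\frac{u(z)^2}{\dist(z,F)^2}\,dz\le16\|\nabla\sigma\|^2.
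\]
On the unit square with lower left corner $i\in\Lambda$ we have $\dist(z,F)\le3\delta_\Lambda(i)$. The integral of $u^2$ over this square is at least $\sigma_i^2/C$, by equivalence of norms on affine functions. Summing over $i$ completes the proof.
\end{proof}

\end{document}
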